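\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\HH}{{\rm HH}}
\newcommand{\Ext}{{\rm Ext}}
\newcommand{\Hom}{{\rm Hom}}
\newcommand{\gr}{{\rm gr}}
\newcommand{\m}{\mathfrak{m}}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\bf \Large Finitely generated Hochschild cohomology\\[4pt] and Nakayama automorphisms of infinite order}

\vspace{30pt}

\begin{minipage}{300pt} \footnotesize
ABSTRACT. We show that the finite generation condition (Fg) does not force the Nakayama automorphism of a Frobenius algebra to have finite order modulo inner automorphisms. Over any field of characteristic zero we construct local counterexamples of every complexity $n\geq 2$, one of them of dimension $27$. From them we obtain a Frobenius algebra satisfying (Fg) with a module that is $\Omega$-periodic but not $\tau$-periodic.
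\end{minipage}
\end{center}

\vspace{20pt}

\section*{Introduction.}

Let $k$ be a field and let $A$ be a finite-dimensional $k$-algebra with radical $J$. One says that $A$ satisfies (Fg) if the Hochschild cohomology ring $\HH^*(A)$ is noetherian and $\Ext^*_A(A/J,A/J)$ is a finitely generated module over it. If $A$ is Frobenius, with Frobenius form $\varepsilon$, then the equality
$$\varepsilon(ab)=\varepsilon(b\,\nu(a))$$
defines its Nakayama automorphism $\nu$. The class of $\nu$ modulo inner automorphisms does not depend on $\varepsilon$, and we call the order of this class the {\it outer order} of $\nu$. The Nakayama functor $\mathcal N$ twists modules by $\nu$ or $\nu^{-1}$, according to conventions. It links the syzygy functor $\Omega$ with the Auslander--Reiten translation by the formula $\tau\cong\Omega^2\mathcal N$ (see \cite[IV.3]{ARS}).

In \cite{SS} N.~Snashall and \O.~Solberg defined support varieties by means of Hochschild cohomology. In \cite{EHSST} K.~Erdmann, M.~Holloway, N.~Snashall, \O.~Solberg and R.~Taillefer showed that for self-injective algebras satisfying (Fg) these varieties behave much as they do for finite groups. For instance, an indecomposable non-projective module with a bounded minimal resolution is $\Omega$-periodic. Their version of Webb's theorem on Auslander--Reiten components has one more hypothesis: $\mathcal N$ must have finite order on each indecomposable module. A related hypothesis, that modules of complexity one are both $\Omega$-periodic and $\tau$-periodic, is made by S.~Scherotzke in \cite{Sch}. O.~Kerner and D.~Zacharia \cite{KZ} later described components of finite complexity by other methods. The relation between (Fg) and the Nakayama functor is not decided by these works, and we are led to two questions about a Frobenius algebra satisfying (Fg).
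\begin{enumerate}
\item Must $\nu$ have finite outer order?
\item Must $\mathcal N$ at least have finite order on every indecomposable module? In particular, is every $\Omega$-periodic module $\tau$-periodic?
\end{enumerate}

The known results point to a positive answer. The Nakayama automorphism of a finite-dimensional Hopf algebra has finite order \cite{FMS}. P.~A.~Bergh and S.~Oppermann \cite{BO} proved that a quantum complete intersection satisfies (Fg) exactly when all its commutation parameters are roots of unity, and then $\nu$ has finite order. In the classification of self-injective algebras with radical cube zero satisfying (Fg), which was begun by K.~Erdmann and \O.~Solberg \cite{ES} and continued by M.~H.~Sand\o y \cite{San}, finiteness of the outer order of $\nu$ is the deciding condition in type $\widetilde A_n$. K.~Erdmann \cite{Erd} showed that most weakly symmetric special biserial algebras have a socle deformation which violates (Fg). As far as we know, no Frobenius algebra satisfying (Fg) with $\nu$ of infinite outer order has been found before.

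Our aim is to answer both questions negatively in characteristic zero.

In the first section we take a commutative artinian complete intersection and change its multiplication so that the commutator of two generators spans the socle. The resulting algebra $\Lambda(f)$ is Frobenius, and its Nakayama automorphism is unipotent and not inner. The second section gives a criterion for $\Lambda(f)$ to satisfy (Fg). It asks that the first obstruction to lifting powers of the cohomology operators of the complete intersection should vanish. The higher obstructions then vanish for degree reasons. In the third section we check the criterion for suitable equations $f$, which gives the main result.

\vspace{10pt}

\noindent{\bf Theorem \ref{thm_main}.} {\it Let $k$ be a field of characteristic zero. For every $n\geq 2$ there is a local Frobenius $k$-algebra of complexity $n$ which satisfies {\rm (Fg)} and whose Nakayama automorphism has infinite outer order.}

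\vspace{10pt}

\noindent One such algebra, of dimension $27$, is generated by $x,y,z$ subject to
\begin{equation*}
\begin{gathered}
xy-yx=x^2y^2z^2,\qquad xz=zx,\qquad yz=zy,\\
3x^2y+z^3=3y^2z+x^3=3z^2x+y^3=0,
\end{gathered}
\end{equation*}
all words of length seven being zero. The fourth section deals with the second question.

\vspace{10pt}

\noindent{\bf Theorem \ref{thm_tau}.} {\it Let $k$ be a field of characteristic zero. There exist a local Frobenius $k$-algebra $A$ satisfying {\rm (Fg)} and an indecomposable non-projective $A$-module $M$ such that $\Omega^2M\cong M$, while the modules $\tau^jM\cong\mathcal N^jM$ $(j\in\mathbb Z)$ are pairwise non-isomorphic.}

\vspace{10pt}

\noindent So the additional hypothesis in \cite{EHSST} is not a consequence of (Fg). Table 1 lists our algebras. We do not settle the first question for algebras of complexity one, and we settle neither question in positive characteristic.

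\begin{center}
Table 1:

\vspace{6pt}

\begin{tabular}{|p{165pt}|c|c|c|}
\hline
Algebra & Dimension & Complexity & Subsection\\
\hline
\hline
$\Lambda(f)$ for $n\geq 3$ general forms of degree $m\geq3$ & $m^n$ & $n$ & \ref{ss_forms}\\
\hline
$\Lambda(f)$ for the partial derivatives of the Klein quartic & $27$ & $3$ & \ref{ss_klein}\\
\hline
$\Lambda(f)$ for two explicit polynomials in two variables & $144$ & $2$ & \ref{ss_two}\\
\hline
The algebra of Theorem \ref{thm_tau} & $1458$ & $7$ & \ref{ss_tau}\\
\hline
\end{tabular}
\end{center}

\section{Socle deformations of complete intersections.}

From now on $k$ has characteristic zero, $\bar k$ is its algebraic closure and $\otimes=\otimes_k$. Modules over finite-dimensional algebras are finite-dimensional right modules unless we say otherwise.

\subsection{Complete intersections.}

Fix integers $n\geq2$ and $m\geq 3$ such that
$$\sigma:=n(m-1)\geq 5,$$
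and put $S=k[x_1,\dots,x_n]$. Let $g_1,\dots,g_n\in S$ be a regular sequence of forms of degree $m$. Let $f=(f_1,\dots,f_n)$ be polynomials such that all terms of $f_j-g_j$ have degree greater than $m$. We put
$$R=k[[x_1,\dots,x_n]]/(f_1,\dots,f_n),\qquad G=S/(g_1,\dots,g_n),$$
and write $\m$ for the maximal ideal of $R$. The following facts are standard. The associated graded algebra of $R$ for the $\m$-adic filtration is $G$, and $\dim R=m^n$. The top non-zero component of $G$ is $G_\sigma$, it is one-dimensional, and the multiplication pairings $G_i\times G_{\sigma-i}\to G_\sigma$ are perfect.

Choose a generator $s$ of $\m^\sigma$ and a linear form $\varepsilon:R\to k$ with $\varepsilon(s)=1$. Orthogonal complements in $R$ will refer to the bilinear form $\varepsilon(ab)$.

\begin{lemma}\label{lem_perp}
For $0\leq i\leq\sigma+1$ we have $(\m^i)^\perp=\m^{\sigma+1-i}$. In particular, the form is nondegenerate and identifies the dual space of $\m^i$ with $R/\m^{\sigma+1-i}$.
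\end{lemma}

\begin{proof}
The inclusion $\supseteq$ holds because $\m^{\sigma+1}=0$. If $a\in\m^d\setminus\m^{d+1}$ and $d\leq\sigma-i$, then the perfect pairing in $G$ provides $b\in\m^{\sigma-d}\subseteq\m^i$ with $ab=s$.
\end{proof}

\subsection{The algebra $\Lambda(f)$.}

For $a\in R$ let $\lambda_0(a)$ be the constant term, and $\lambda_i(a)$ the coefficient of $x_i$, of any power series representing $a$. We define
$$\beta(a,b)=\lambda_1(a)\lambda_2(b)\,s,\qquad a*b=ab+\beta(a,b).$$

\begin{lemma}\label{lem_algebra}
The map $\beta$ is a Hochschild $2$-cocycle of $R$, and $\Lambda(f)=(R,*)$ is an associative local algebra with radical $\m$. The subspace $ks$ is an ideal of $\Lambda(f)$, and $\Lambda(f)/ks=R/ks$ as algebras.
\end{lemma}

\begin{proof}
We have $as=\lambda_0(a)s$ and $\lambda_i(ab)=\lambda_i(a)\lambda_0(b)+\lambda_0(a)\lambda_i(b)$ for $i\geq1$. Substituting these, we get
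$$a\beta(b,c)-\beta(ab,c)+\beta(a,bc)-\beta(a,b)c=0.$$
Moreover, $\beta$ vanishes if one of its arguments is $1$ or $s$. Hence $*$ is associative with unit $1$, and $ks$ is an ideal with the stated quotient. The ideal $\m$ is nilpotent for $*$ and has codimension one.
\end{proof}

We abbreviate $\Lambda(f)$ to $\Lambda$. For $i\geq1$ let $x_i^*\in R$ be the element with $\varepsilon(x_i^*b)=\lambda_i(b)$ for all $b$. The form $\lambda_i$ vanishes on $\m^2$ but not on $\m$. So Lemma \ref{lem_perp} gives $x_i^*\in\m^{\sigma-1}\setminus ks$. In particular, $\lambda_j(x_i^*)=0$ for all $j$.

\begin{proposition}\label{prop_nakayama}
The form $\varepsilon$ is a Frobenius form of $\Lambda$. The powers of the corresponding Nakayama automorphism are
$$\nu^j(a)=a+j\big(\lambda_1(a)x_2^*-\lambda_2(a)x_1^*\big)\qquad(j\in\mathbb Z),$$
and $\nu^j$ is not inner for $j\neq0$.
\end{proposition}

\begin{proof}
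We have $\varepsilon(a*b)=\varepsilon\big((a+\lambda_1(a)x_2^*)b\big)$. The linear map $a\mapsto a+\lambda_1(a)x_2^*$ is unipotent, so this bilinear form is nondegenerate. Put $\delta(a)=\lambda_1(a)x_2^*-\lambda_2(a)x_1^*$. Then
\begin{align*}
\varepsilon\big(b*(a+\delta(a))\big)&=\varepsilon(ab)+\lambda_1(a)\lambda_2(b)-\lambda_2(a)\lambda_1(b)+\lambda_1(b)\lambda_2(a)\\
&=\varepsilon(a*b).
\end{align*}
Thus $\nu=1+\delta$. Since $\delta^2=0$, we get $\nu^j=1+j\delta$. An inner automorphism of $\Lambda$ acts as the identity on the commutative quotient $\Lambda/ks$, whereas $\nu^j(x_1)-x_1=jx_2^*\notin ks$ for $j\neq0$.
\end{proof}

\section{A criterion for finite generation.}

\subsection{Local algebras.}

In this subsection a local algebra means a finite-dimensional algebra $A$ with $A/J=k$. We identify $\Ext^*_A(k,k)$ with $\HH^*(A,k)$, on which $\HH^*(A)$ acts by the cup product. The complexity of $A$ is the least $c\geq0$ such that $\dim\Ext^r_A(k,k)=O(r^{c-1})$. Consider the following property.
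\begin{enumerate}
\item[(F)] There is a subalgebra $H\subseteq\HH^*(A)$, generated by finitely many homogeneous elements of even degree, over which $\HH^*(A,k)$ is finitely generated.
\end{enumerate}

\begin{lemma}\label{lem_F}
A local algebra with property {\rm (F)} satisfies {\rm (Fg)}. A tensor product of two local algebras with property {\rm (F)} has property {\rm (F)}.
\end{lemma}

\begin{proof}
The ring $\HH^*(A)$ is graded commutative \cite{Ger}, so $H$ is commutative and noetherian. The bimodule $A$ has a finite filtration with all factors isomorphic to $k$. By the long exact sequences, $\HH^*(A)$ is a finitely generated $H$-module, and (Fg) follows.

For the second claim, take the tensor product of bimodule resolutions of $A$ and $A'$. It gives isomorphisms $\HH^*(A\otimes A')\cong\HH^*(A)\otimes\HH^*(A')$ and $\HH^*(A\otimes A',k)\cong\HH^*(A,k)\otimes\HH^*(A',k)$ which are compatible with products, so we may use $H\otimes H'$.
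\end{proof}

\subsection{Filtered Hochschild complexes.}

Our filtrations of complexes are decreasing, and finite in each cohomological degree. The grading of an associated graded object is called its {\it weight} and is written as a subscript.

\begin{lemma}\label{lem_filtered}
Let $(C,d)$ be a filtered complex and let $w_0<w_1\leq\infty$, where $F^\infty C=0$. Assume that $H^r(\gr\,C)_w=0$ for $w_0\leq w<w_1$. If $\phi\in F^{w_0}C^r$ and $d\phi\in F^{w_1}C^{r+1}$, then $\phi\in F^{w_1}C^r+d(F^{w_0}C^{r-1})$.
\end{lemma}

\begin{proof}
The image of $\phi$ in weight $w_0$ is a cocycle of $\gr\,C$, hence a coboundary. Subtracting an element of $d(F^{w_0}C^{r-1})$, we move $\phi$ into $F^{w_0+1}C^r$. Now repeat.
\end{proof}

Let $M$ be $R$ or $k$, filtered by $F^iM=\m^iM$ for $i\geq0$ and $F^iM=M$ for $i<0$. Put $C^r(M)=\Hom_k(R^{\otimes r},M)$. Let $F^wC^r(M)$ consist of the maps $\phi$ such that
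$$\phi(\m^{i_1}\otimes\dots\otimes\m^{i_r})\subseteq F^{\,i_1+\dots+i_r+w}M\qquad\text{for all } i_1,\dots,i_r\geq0.$$
The space $C(M)$ carries two Hochschild differentials. The differential $d_R$ computes $\HH^*(R,M)$. The differential $d_\Lambda$ computes $\HH^*(\Lambda)$ if $M=R$, and $\HH^*(\Lambda,k)$ if $M=k$. Put $d_\beta=d_\Lambda-d_R$. Since $\beta\in F^{\sigma-2}C^2(R)$, we have
\begin{equation}\label{eq_dbeta}
d_\beta(F^wC(M))\subseteq F^{w+\sigma-2}C(M).
\end{equation}
So for both algebras the associated graded complex is the Hochschild complex of $G$ with coefficients in $\gr\,M$. The cup products respect the filtrations and induce the cup products for $G$.

On $C(R)$ the Hochschild differential of an algebra is, up to sign, the Gerstenhaber bracket with its multiplication \cite{Ger}. Hence
\begin{equation}\label{eq_bracket}
d_\beta\phi=\pm[\beta,\phi].
\end{equation}
As $\beta$ is a $d_R$-cocycle, $d_\beta$ takes $d_R$-cocycles to $d_R$-cocycles.

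\subsection{Tate's resolution.}

We use the following theorem of J.~Tate \cite[Theorem 4]{Tate}. Let $t_1,\dots,t_n$ and $a_1,\dots,a_l$ be regular sequences in a commutative noetherian ring $P$, with $a_j=\sum_i c_{ij}t_i$. Adjoin to $P/(a_1,\dots,a_l)$ exterior variables $\xi_i$ of degree one and divided power variables $\eta_j$ of degree two, with $d\xi_i=t_i$ and $d\eta_j=\sum_ic_{ij}\xi_i$. The result is a free resolution of $P/(t_1,\dots,t_n)$ over $P/(a_1,\dots,a_l)$. Its application to Hochschild (co)homology is classical (see \cite{Wol}, \cite{BR}). We recall it in order to keep track of the filtrations.

Take $P=R[[x'_1,\dots,x'_n]]$, $t_i=x'_i-x_i$ and $a_j=f_j(x')$. Write
$$f_j(x')-f_j(x)=\sum_ic_{ij}(x,x')(x'_i-x_i)$$
with polynomials $c_{ij}$ having no terms of degree less than $m-1$. Then $c_{ij}(x,x)=\partial f_j/\partial x_i$. We obtain a free bimodule resolution $T$ of $R$ with basis $\eta^{(\alpha)}\xi_I$, where $\alpha\in\mathbb N^n$ and $I\subseteq\{1,\dots,n\}$. For $M=R$ or $M=k$ the dual basis $u^\alpha e_I$ gives an identification
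$$K(M):=\Hom_{R\otimes R}(T,M)=M[u_1,\dots,u_n]\otimes{\textstyle\bigwedge}(e_1,\dots,e_n).$$
Up to sign, the differential of $K(M)$ is
\begin{equation}\label{eq_D}
D=\sum_{i}\frac{\partial f_u}{\partial x_i}\,\iota_i,\qquad f_u=\sum_ju_jf_j,
\end{equation}
where $\iota_i$ is the odd derivation of the exterior algebra with $\iota_i(e_l)=\delta_{il}$. The map $\eta^{(\alpha)}\xi_I\mapsto\eta^{(\alpha')}\xi_I$ which lowers $\alpha_j$ by one is a chain endomorphism of $T$ of degree $-2$. It lifts the cocycle $u_j$. Hence the class $u_j\in\HH^2(R)$ acts on the cohomology of $K(M)$ as multiplication by the variable $u_j$.

Since $D=0$ on $K(k)$, the algebra $R$ has property (F). The same argument applies to $k[t]/(t^2)$.

We filter $T$ by using the powers of the maximal ideal of $R\otimes R$ and by placing $\eta^{(\alpha)}\xi_I$ in filtration $m|\alpha|+|I|$. Then $\gr\,T$ is Tate's resolution of $G$. For $a\in\m^dM$,
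\begin{equation}\label{eq_weight}
a\,u^\alpha e_I\in F^{\,d-m|\alpha|-|I|}K^{2|\alpha|+|I|}(M),
\end{equation}
and the filtration of $K(M)$ is spanned by such elements.

\begin{lemma}\label{lem_tate}
The following statements hold.
\begin{enumerate}
\item The complexes $(C(M),d_R)$ and $K(M)$ are homotopy equivalent by maps and homotopies that preserve the filtrations. The induced maps of associated graded complexes come from comparison maps between the bar resolution and Tate's resolution of $G$.
\item $\HH^*(G,k)=k[u_1,\dots,u_n]\otimes\bigwedge(e_1,\dots,e_n)$. For $r\geq1$, every weight occurring in $\HH^{2r-1}(G,k)$ is greater than $-mr$.
\item $\HH^3(G)_{-2m}=0$.
\item $\HH^{2N+1}(G)_w=0$ for $N\geq1$ and $w\geq 2\sigma-5-mN$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The terms of $T$ and of the bar resolution of $R$ are direct sums of copies of $R\otimes R$ with shifted filtrations. The associated graded augmented complexes are exact, so each step of the filtration of either augmented complex is exact. Therefore the usual construction of comparison maps and homotopies on basis elements can be carried out with filtered maps.

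For the remaining claims we use $\gr\,K(M)$ and (\ref{eq_weight}).

(2) The differential is zero. In degree $2r-1$ we have $|I|=2i+1$ and $|\alpha|=r-1-i$, which gives the weight $-mr+m-1+(m-2)i$.

(3) In degree three the pair $(|\alpha|,|I|)$ is $(1,1)$ or $(0,3)$. So the weight is at least $-m-1>-2m$.

(4) In degree $2N+1$ we have $|I|=2i+1\leq n$ and $|\alpha|=N-i$. The weight is then at most $\sigma-1+(m-2)i-mN$, and it suffices to check that $(m-2)i<\sigma-4$. If $n=2$, then $i=0$ and $\sigma\geq5$. If $n\geq3$, then $n-i\geq2$, whence $\sigma-4-(m-2)i=(n-i)(m-2)+n-4>0$.
\end{proof}

\subsection{Lifting cohomology operators.}

Let $N\geq1$. By an {\it $N$-th operator cocycle of index $j$} we mean a $d_R$-cocycle $\zeta\in F^{-mN}C^{2N}(R)$ whose image in weight $-mN$ represents $u_j^N\in\HH^{2N}(G)$. Such cocycles exist by Lemma \ref{lem_tate}(1), because $u_j^N$ is a cocycle of $K(R)$. The second step of the next proof is the familiar argument with permanent cycles (compare \cite{FS}, \cite{MPSW}).

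\begin{proposition}\label{prop_criterion}
Suppose that for some $N\geq1$ and each $j$ there is an $N$-th operator cocycle $\zeta_j$ of index $j$ such that
$$d_\beta\zeta_j\in d_R\big(F^{\sigma-3-mN}C^{2N}(R)\big).$$
Then $\Lambda$ has property {\rm (F)} and has complexity $n$.
\end{proposition}

\begin{proof}
{\it Step 1. Lifting.} Write $d_\beta\zeta_j=d_R\zeta_j'$ with $\zeta'_j\in F^{\sigma-3-mN}C^{2N}(R)$. By (\ref{eq_dbeta}),
$$d_\Lambda(\zeta_j-\zeta'_j)=-d_\beta\zeta_j'\in F^{2\sigma-5-mN}C^{2N+1}(R).$$
This element is a $d_\Lambda$-cocycle. By Lemmas \ref{lem_filtered} and \ref{lem_tate}(4) it equals $d_\Lambda\zeta''_j$ for some $\zeta''_j\in F^{2\sigma-5-mN}C^{2N}(R)$. So $\tilde\zeta_j=\zeta_j-\zeta'_j-\zeta''_j$ is a $d_\Lambda$-cocycle in $F^{-mN}C^{2N}(R)$. Its image in weight $-mN$ is the same as that of $\zeta_j$. Let $H\subseteq\HH^*(\Lambda)$ be the subalgebra generated by the classes of $\tilde\zeta_1,\dots,\tilde\zeta_n$.

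{\it Step 2. Finite generation.} A $d_\Lambda$-cocycle $\phi\in F^wC^r(k)$ has a leading class in $\HH^r(G,k)_w$. Let $Z$ be the span of all these classes, for all $r$ and $w$. Taking cup products with the $\tilde\zeta_j$, we see that $Z$ is a bigraded module over $k[u_1^N,\dots,u_n^N]$. By Lemma \ref{lem_tate}(2) it is a submodule of a finitely generated module. Hence it is generated by the leading classes of finitely many cocycles $\phi_1,\dots,\phi_l$.

Now let $\phi\in F^wC^r(k)$ be any $d_\Lambda$-cocycle. Its leading class is a combination of the leading classes of the $\phi_i$ multiplied by monomials in the $u_j^N$. Subtract from $\phi$ the same combination of the $\phi_i$ multiplied by monomials in the $\tilde\zeta_j$, and a suitable $d_\Lambda$-coboundary. We get a cocycle in $F^{w+1}C^r(k)$. The filtration is finite, so the classes of $\phi_1,\dots,\phi_l$ generate $\HH^*(\Lambda,k)$ over $H$. This proves (F) and shows that the complexity is at most $n$.

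{\it Step 3. Complexity.} Let $p$ be a non-zero form of degree $e\geq1$ in $n$ variables, and put $r=Ne$. Fixing an order of the factors in each monomial, we get a cocycle $p(\tilde\zeta_1,\dots,\tilde\zeta_n)\smile 1\in F^{-mr}C^{2r}(k)$. Its leading class is $p(u_1^N,\dots,u_n^N)\neq0$. Suppose that this cocycle equals $d_\Lambda\psi$. By Lemmas \ref{lem_filtered} and \ref{lem_tate}(2) we may take $\psi\in F^{-mr}C^{2r-1}(k)$. Then the leading class is zero, a contradiction. Hence $\dim\HH^{2Ne}(\Lambda,k)\geq\binom{e+n-1}{n-1}$, and the complexity is exactly $n$.
\end{proof}

\section{Algebras with Nakayama automorphism of infinite outer order.}

For $c\in\bar k^n$ we write $f_c=\sum_jc_jf_j$ and $g_c=\sum_jc_jg_j$. Both computations below rest on a consequence of the Nullstellensatz. If a homogeneous map of finitely generated free graded $k[u_1,\dots,u_n]$-modules becomes surjective at every point $c\in\bar k^n\setminus\{0\}$, then it is surjective in all large degrees.

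\subsection{Forms in at least three variables.}\label{ss_forms}

In this subsection $n\geq3$ and $f_j=g_j$. So $R=G$, all our complexes for $R$ are graded by weight, and $\beta$ defines a class $b\in\HH^2(R)_{\sigma-2}$. We impose the following condition.
\begin{enumerate}
\item[$(*)$] For no $c\in\bar k^n\setminus\{0\}$ is $f_c$ a polynomial in two linear forms.
\end{enumerate}

\begin{lemma}\label{lem_torsion}
If $(*)$ holds, then there is $N\geq2$ such that $u_j^{N-1}b=0$ for all $j$.
\end{lemma}

\begin{proof}
Write $\bigwedge^p$ for the $p$-th component of $\bigwedge(e_1,\dots,e_n)$. Since $G_{\sigma-2+m}=0$, the part of $K^2(R)$ of weight $\sigma-2$ is $G_\sigma\otimes\bigwedge^2$. So it is enough to show that
$$D:\ G_{\sigma-m+1}[u]\otimes{\textstyle\bigwedge^3}\longrightarrow G_\sigma[u]\otimes{\textstyle\bigwedge^2}$$
is surjective at every point $c\neq0$.

The dual of $G_{\sigma-m+1}$ is $G_{m-1}=S_{m-1}$. The dual of $\bigwedge^p$ is the space of differential $p$-forms with constant coefficients. By (\ref{eq_D}), the transpose of $D$ at $c$ sends a constant $2$-form $\omega$ to $\pm\, df_c\wedge\omega$.

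Suppose that $\omega\neq0$ and $df_c\wedge\omega=0$. Write $df_c=\sum_\mu\mu\,\ell_\mu$, where $\mu$ runs over the monomials of degree $m-1$ and the $\ell_\mu$ are constant $1$-forms. Then $\ell_\mu\wedge\omega=0$ for every $\mu$. The constant $1$-forms that annihilate a non-zero $2$-form span a space of dimension at most two. After a linear change of variables we thus have $\partial f_c/\partial x_i=0$ for $i\geq3$. This contradicts $(*)$, so the transpose is injective.
\end{proof}

\begin{proposition}\label{prop_forms}
If $(*)$ holds, then $\Lambda(f)$ has property {\rm (F)} and complexity $n$.
\end{proposition}

\begin{proof}
The Gerstenhaber bracket is additive on weights, so $[u_j,u_j]=0$ by Lemma \ref{lem_tate}(3). The bracket with a fixed class is a graded derivation of the cup product \cite{Ger}. Taking $N$ from Lemma \ref{lem_torsion}, we obtain
$$0=[u_j,u_j^{N-1}b]=u_j^{N-1}[u_j,b],\qquad [b,u_j^N]=\pm N\,u_j^{N-1}[u_j,b]=0.$$
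Let $\zeta_j$ be a cocycle of weight $-mN$ representing $u_j^N$. By (\ref{eq_bracket}), $d_\beta\zeta_j$ represents $\pm[b,u_j^N]=0$. It is therefore the $d_R$-coboundary of a cochain of weight $\sigma-2-mN$, and Proposition \ref{prop_criterion} applies.
\end{proof}

\begin{lemma}\label{lem_general}
For $n,m\geq3$, a general $n$-tuple of forms of degree $m$ over $k$ is a regular sequence satisfying $(*)$. In particular, such tuples exist.
\end{lemma}

\begin{proof}
Regular sequences form a non-empty open set. The polynomials in two linear forms make up a closed subset of $\mathbb P(S_m)$. It is the image of a $\mathbb P^m$-bundle over the Grassmannian of planes in $S_1$, so its dimension is at most $2(n-2)+m$. A general linear subspace of dimension $n-1$ misses it provided that
$$3n+m-4<\binom{m+n-1}{m}.$$
For $n=m=3$ this reads $8<10$. When $n$ or $m$ grows by one, the right side grows at least as much as the left side. Finally, $k$ is infinite, so a non-empty open subset of $S_m^n$ has $k$-points.
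\end{proof}

\subsection{Example: the Klein quartic.}\label{ss_klein}

Let $n=m=3$, write $x,y,z$ for the variables, and put $\Phi=x^3y+y^3z+z^3x$. We take its partial derivatives
$$f_1=3x^2y+z^3,\qquad f_2=3y^2z+x^3,\qquad f_3=3z^2x+y^3.$$
At a common zero we have $(xyz)^3=-27(xyz)^3$. So one coordinate vanishes, and then all three do. Thus $f$ is a regular sequence.

The six second derivatives $\Phi_{ij}$ $(i\leq j)$ are non-zero multiples of the six quadratic monomials. If $f_c$ were a polynomial in two linear forms, it would be killed by the derivative in some direction $v\neq0$. This means $\sum_{i,j}v_ic_j\Phi_{ij}=0$, and hence $v_ic_j+v_jc_i=0$ for all $i,j$. That is impossible for non-zero $v$ and $c$. So $(*)$ holds, and Proposition \ref{prop_forms} applies to the $27$-dimensional algebra $\Lambda(f)$.

\begin{remark}
This is the algebra displayed in the introduction. Consider the linear form on $S_6$ which is $1$ on $x^2y^2z^2$, is $-3$ on $x^5z$, $y^5x$, $z^5y$, and is $0$ on the other monomials. It vanishes on the multiples of $f_1,f_2,f_3$, so we may take $s=x^2y^2z^2$. A $*$-product of three or more generators equals their product in $R$, so the displayed relations hold in $\Lambda(f)$. They suffice, because the algebra they define has associated graded algebra a quotient of $G$.
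\end{remark}

\subsection{Two variables.}\label{ss_two}

Condition $(*)$ never holds for $n=2$, and here we use equations that are not homogeneous. Let $m=12$, so that $\sigma=22$, and write $x,y$ for the variables. Put $f_j=g_j+h_j$, where
$$g_1=\sum_{i=0}^3x^{4i}y^{12-4i},\qquad g_2=\sum_{i=0}^3i^2x^{4i}y^{12-4i},\qquad h_1=x^2y^{11},\qquad h_2=x^{11}y^2.$$
The roots $-1,\pm\sqrt{-1}$ of $1+w+w^2+w^3$ are not roots of $w+4w^2+9w^3$, and $y$ does not divide $g_1$. Hence $g_1,g_2$ is a regular sequence.

Let $E=x\partial_x+y\partial_y$ be the Euler vector field and let $W$ be the linear span of $xE$ and $yE$. In the next lemma all scalars lie in $\bar k$, and $h_c=c_1h_1+c_2h_2$.

\begin{lemma}\label{lem_fields}
Let $c\neq0$, and let $\theta=p\,\partial_x+q\,\partial_y$ with polynomials $p,q$ of degree at most two. Then $\theta(f_c)\in(f_1,f_2)+(x,y)^{14}$ if and only if $\theta\in W$.
\end{lemma}

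\begin{proof}
If $\ell$ is a linear form, then $\ell E(f_c)\equiv12\,\ell f_c$ modulo $(x,y)^{14}$. This gives one implication. For the other we first prove the following claim.

{\it Let $\vartheta$ be a vector field whose coefficients are quadratic forms, and let $a$ be a scalar. If $ah_c+\vartheta(g_c)\in(g_1,g_2)$, then $a=0$ and $\vartheta\in W$.}

Write
$$\vartheta=a_0y^2\partial_x+y(a_1x\partial_x+a_2y\partial_y)+x(a_3x\partial_x+a_4y\partial_y)+a_5x^2\partial_y,$$
and sort monomials by the exponent of $x$ modulo $4$. Only the residues $0$ and $1$ occur in the degree $13$ part of $(g_1,g_2)$. So the residues $3$ and $2$ give
$$ac_2\,x^{11}y^2+a_0y^2\partial_xg_c=0,\qquad ac_1\,x^2y^{11}+a_5x^2\partial_yg_c=0.$$
At most one of the four coefficients $c_1+i^2c_2$ of $g_c$ is zero. Hence each of $\partial_xg_c$ and $\partial_yg_c$ has at least two non-zero terms. It follows that $a_0=a_5=0$ and $ac_1=ac_2=0$, so $a=0$.

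The residues $0$ and $1$, together with $E(g_c)=12g_c$, show that $(a_1-a_2)x\partial_xg_c$ and $(a_3-a_4)x\partial_xg_c$ lie in the span of $g_1,g_2$. The coefficients of $x\partial_xg_c$ are $4(ic_1+i^3c_2)$. The functions $1,i,i^2,i^3$ on $\{0,1,2,3\}$ are linearly independent, so $x\partial_xg_c$ is not in this span. Therefore $a_1=a_2$ and $a_3=a_4$, which proves the claim.

Now let $\theta=\theta_0+\theta_1+\theta_2$, where the coefficients of $\theta_d$ are forms of degree $d$. Suppose that
$$\theta(f_c)\equiv\sum_j(v_j+\ell_j)f_j\pmod{(x,y)^{14}}$$
with scalars $v_j$ and linear forms $\ell_j$. In degree $11$ we get $\theta_0(g_c)=0$. The claim gives $x^2\theta_0\in W$, so $\theta_0=0$. In degree $12$ we get $\theta_1(g_c)=g_v$. The claim gives $x\theta_1\in W$, so $\theta_1=aE$ for a scalar $a$, and $v=12ac$. In degree $13$ we get
$$13a\,h_c+\theta_2(g_c)=12a\,h_c+\ell_1g_1+\ell_2g_2.$$
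By the claim, $a=0$ and $\theta_2\in W$.
\end{proof}

\begin{proposition}\label{prop_two}
For these $f_1,f_2$, the $144$-dimensional algebra $\Lambda(f)$ has property {\rm (F)} and complexity $2$.
\end{proposition}

\begin{proof}
Consider the $k[u]$-linear map
$$\Psi:\m^9[u]\longrightarrow(\m^{20}\oplus\m^{20})[u],\qquad \Psi(a)=(a\,\partial_xf_u,\ a\,\partial_yf_u).$$
By Lemma \ref{lem_perp}, its transpose at a point $c$ is obtained from
$$R/\m^3\oplus R/\m^3\longrightarrow R/\m^{14},\qquad (p,q)\mapsto p\,\partial_xf_c+q\,\partial_yf_c,$$
with scalars extended to $\bar k$. By Lemma \ref{lem_fields} the kernel of the transpose is $W$ for every $c\neq0$. So $\Psi$ takes values in $W^\perp[u]$, and it maps onto $W^\perp$ at every point $c\neq0$. Hence it maps onto $W^\perp[u]$ in all large degrees. The coefficients of the fields in $W$ lie in $\m^2$, so $W^\perp$ contains $\m^{21}\oplus\m^{21}$.

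By (\ref{eq_weight}), $F^{20-12N}K^{2N+1}(R)$ consists of the elements $p_1e_1+p_2e_2$, where $p_1,p_2\in\m^{21}[u]$ have degree $N$ in $u$. We have $D(a\,e_1e_2)=a\,\partial_xf_u\,e_2-a\,\partial_yf_u\,e_1$. If $a\in\m^9[u]$ has degree $N-1$ in $u$, then $a\,e_1e_2\in F^{19-12N}K^{2N}(R)$. Thus for large $N$ we get
\begin{equation}\label{eq_two}
F^{\sigma-2-mN}K^{2N+1}(R)\subseteq D\big(F^{\sigma-3-mN}K^{2N}(R)\big).
\end{equation}

Fix such an $N$, and let $\zeta_j$ be an $N$-th operator cocycle of index $j$. Then $\psi=d_\beta\zeta_j$ is a $d_R$-cocycle in $F^{\sigma-2-mN}C^{2N+1}(R)$. Lemma \ref{lem_tate}(1) provides filtered chain maps $\pi:C(R)\to K(R)$ and $\rho:K(R)\to C(R)$, and a filtered homotopy $\kappa$ with $1-\rho\pi=d_R\kappa+\kappa d_R$. By (\ref{eq_two}), $\pi\psi$ is the coboundary of some $\chi\in F^{\sigma-3-mN}K^{2N}(R)$. Then $\psi=d_R(\rho\chi+\kappa\psi)$, and Proposition \ref{prop_criterion} applies.
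\end{proof}

We can now collect the results of this section.

\begin{theorem}\label{thm_main}
Let $k$ be a field of characteristic zero. For every $n\geq 2$ there is a local Frobenius $k$-algebra of complexity $n$ which satisfies {\rm (Fg)} and whose Nakayama automorphism has infinite outer order.
\end{theorem}

\begin{proof}
Take $\Lambda(f)$, with $f$ from Proposition \ref{prop_two} if $n=2$ and from Lemma \ref{lem_general} if $n\geq3$. Propositions \ref{prop_forms} and \ref{prop_two} give the complexity and property (F), and Lemma \ref{lem_F} gives (Fg). The remaining assertions are Lemma \ref{lem_algebra} and Proposition \ref{prop_nakayama}.
\end{proof}

\section{The Nakayama functor on modules.}

An automorphism of infinite outer order may still fix the isomorphism class of every module. To exclude this we pass to tensor products. Let $R$ and $\Lambda$ be the $27$-dimensional algebras of Subsection \ref{ss_klein}, and put
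$$B=\Lambda\otimes R,\qquad A=B\otimes k[t]/(t^2).$$
Both algebras are local and Frobenius. They satisfy (Fg) by Lemma \ref{lem_F}, since each factor has property (F). The factors $R$ and $k[t]/(t^2)$ are commutative. So the Nakayama automorphisms of $B$ and $A$ are $\nu\otimes1$ and $\nu\otimes1\otimes1$, and we denote both by $\varphi$. For a module $X$ we write $X_\varphi$ for the same space with the action $x\cdot a=x\varphi(a)$.

\subsection{A cyclic module with infinite orbit.}

By Lemma \ref{lem_algebra}, the commutative algebra $L=R/ks$ is a quotient of both $\Lambda$ and $R$. Multiplication gives a surjective algebra homomorphism $B\to L$, which makes $L$ a cyclic $B$-module. It is indecomposable because $B$ is local.

\begin{lemma}\label{lem_orbit}
The $B$-modules $L_{\varphi^j}$ $(j\in\mathbb Z)$ are pairwise non-isomorphic.
\end{lemma}

\begin{proof}
By Proposition \ref{prop_nakayama}, the element $x_1\otimes1-1\otimes(x_1+ix_2^*)$ of $B$ acts on $L_{\varphi^j}$ as multiplication by $(j-i)x_2^*$. Since $x_2^*\notin ks$, this element annihilates $L_{\varphi^j}$ exactly when $i=j$. So the modules have distinct annihilators.
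\end{proof}

\subsection{Periodic modules which are not $\tau$-periodic.}\label{ss_tau}

An $A$-module is a $B$-module $X$ together with an endomorphism $t$ of square zero. Its homology $\mathcal H(X)={\rm Ker}\,t/{\rm Im}\,t$ is a $B$-module. The functor $\mathcal H$ is additive, vanishes on projective $A$-modules, and satisfies $\mathcal H(X_\varphi)=\mathcal H(X)_\varphi$.

\begin{theorem}\label{thm_tau}
Let $k$ be a field of characteristic zero. There exist a local Frobenius $k$-algebra $A$ satisfying {\rm (Fg)} and an indecomposable non-projective $A$-module $M$ such that $\Omega^2M\cong M$, while the modules $\tau^jM\cong\mathcal N^jM$ $(j\in\mathbb Z)$ are pairwise non-isomorphic.
\end{theorem}

\begin{proof}
Let $A$ be as above, and let $d:P_1\to P_0$ be a projective presentation of the $B$-module $L$. Make $X=P_1\oplus P_0$ an $A$-module by $(p_1,p_0)t=(0,d(p_1))$. Then $\mathcal H(X)={\rm Ker}\,d\oplus L$. By the Krull--Schmidt theorem, $X$ has an indecomposable summand $M$ such that $L$ is a summand of $\mathcal H(M)$. The module $M$ is not projective over $A$, but it is projective over $B$.

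Hence $M\otimes_BA$ is a projective $A$-module. The kernel of the multiplication map $M\otimes_BA\to M$ consists of the elements $v\otimes t-vt\otimes1$ with $v\in M$. It is isomorphic to the module $M^-$ obtained from $M$ by replacing $t$ with $-t$. As $M^-$ is indecomposable and not projective, $\Omega M\cong M^-$. In the same way $\Omega M^-\cong M$. Thus $\Omega^2M\cong M$, and so $\tau^jM\cong\mathcal N^jM$ for all $j$.

The modules $\mathcal N^jM$ are the twists of $M$ by the powers of $\varphi$. If two of them were isomorphic, we would have $M_{\varphi^j}\cong M$ for some $j\neq0$. Then $L_{\varphi^{ij}}$ would be a summand of $\mathcal H(M)$ for every $i\in\mathbb Z$. By Lemma \ref{lem_orbit}, the finite-dimensional module $\mathcal H(M)$ would have infinitely many non-isomorphic indecomposable summands, which is absurd.
\end{proof}

\begin{corollary}
The stable Auslander--Reiten quiver of $A$ has a component in which every module is $\Omega$-periodic and no module is $\tau$-periodic.
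\end{corollary}

\begin{proof}
The quiver is locally finite, and $\Omega^2$ and $\tau$ act on it by automorphisms. An automorphism that fixes a vertex permutes the finitely many vertices at any given distance from it, and so has finite orbits on the whole component. Applied to $\Omega^2$, this shows that all modules in the component of $M$ are $\Omega$-periodic. If one of them were fixed by a non-zero power of $\tau$, then $M$ would be $\tau$-periodic too.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ARS} M.~Auslander, I.~Reiten, S.~O.~Smal\o, {\it Representation theory of Artin algebras}, Cambridge Studies in Advanced Mathematics 36, Cambridge University Press, 1995.

\bibitem{BO} P.~A.~Bergh, S.~Oppermann, {\it Cohomology of twisted tensor products}, J. Algebra 320 (2008), 3327--3338.

\bibitem{BR} R.-O.~Buchweitz, C.~Roberts, {\it The multiplicative structure on Hochschild cohomology of a complete intersection}, J. Pure Appl. Algebra 219 (2015), 402--428.

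\bibitem{Erd} K.~Erdmann, {\it Algebras with non-periodic bounded modules}, arXiv:1601.07480.

\bibitem{EHSST} K.~Erdmann, M.~Holloway, N.~Snashall, \O.~Solberg, R.~Taillefer, {\it Support varieties for selfinjective algebras}, $K$-Theory 33 (2004), 67--87.

\bibitem{ES} K.~Erdmann, \O.~Solberg, {\it Radical cube zero weakly symmetric algebras and support varieties}, J. Pure Appl. Algebra 215 (2011), 185--200.

\bibitem{FMS} D.~Fischman, S.~Montgomery, H.-J.~Schneider, {\it Frobenius extensions of subalgebras of Hopf algebras}, Trans. Amer. Math. Soc. 349 (1997), 4857--4895.

\bibitem{FS} E.~M.~Friedlander, A.~Suslin, {\it Cohomology of finite group schemes over a field}, Invent. Math. 127 (1997), 209--270.

\bibitem{Ger} M.~Gerstenhaber, {\it The cohomology structure of an associative ring}, Ann. of Math. 78 (1963), 267--288.

\bibitem{KZ} O.~Kerner, D.~Zacharia, {\it Auslander--Reiten theory for modules of finite complexity over self-injective algebras}, Bull. London Math. Soc. 43 (2011), 44--56.

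\bibitem{MPSW} M.~Mastnak, J.~Pevtsova, P.~Schauenburg, S.~Witherspoon, {\it Cohomology of finite-dimensional pointed Hopf algebras}, Proc. London Math. Soc. 100 (2010), 377--404.

\bibitem{San} M.~H.~Sand\o y, {\it Skew group algebras, (Fg) and self-injective rad-cube-zero algebras}, arXiv:2411.16179.

\bibitem{Sch} S.~Scherotzke, {\it Euclidean components for a class of self-injective algebras}, arXiv:0809.1376.

\bibitem{SS} N.~Snashall, \O.~Solberg, {\it Support varieties and Hochschild cohomology rings}, Proc. London Math. Soc. 88 (2004), 705--732.

\bibitem{Tate} J.~Tate, {\it Homology of Noetherian rings and local rings}, Illinois J. Math. 1 (1957), 14--27.

\bibitem{Wol} K.~Wolffhardt, {\it The Hochschild homology of complete intersections}, Trans. Amer. Math. Soc. 171 (1972), 51--66.

\end{thebibliography}

\end{document}
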